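# Evasion in the Hechler model: a proof without ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle proved that the evasion number $\mathfrak e$ can be $\omega_1$ while $\mathrm{add}(\mathcal M)=2^\omega$ is any larger regular cardinal. We give a short proof of this theorem. It uses the same model, but replaces the rank analysis of Hechler forcing by the pigeonhole principle and never considers a name for a predictor. The underlying combinatorial notion also gives a short proof of his bound $\mathfrak{se}\le \mathrm{unif}(\mathcal L)$ on the Specker–Eda number.

## Introduction

*History and motivation.* Following Blass [Bl], a *predictor* $\pi$ consists of an infinite set $D_\pi\subseteq\omega$ and functions $\pi_n:\omega^n\to\omega$ for $n\in D_\pi$. It *predicts* $x\in\omega^\omega$ if $x(n)=\pi_n(x{\restriction}n)$ for almost all $n\in D_\pi$. The *evasion number* $\mathfrak e$ is the least size of a subset of $\omega^\omega$ whose members are not all predicted by one predictor.

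The notion arose in group theory. A group $G\le\mathbb Z^\omega$ containing the unit vectors $e_n$ *exhibits the Specker phenomenon* if each homomorphism $G\to\mathbb Z$ vanishes on almost all $e_n$. The least size of such a group is $\mathfrak{se}$.

Brendle [Br, 2.1–2.2] showed that $\mathfrak e$ stays small when Hechler forcing is iterated. His proof rests on the rank function of Baumgartner and Dordal [BD]. By recursion on rank he classifies the stems of conditions and extracts countably many ground model predictors from a name for a predictor. He verifies this construction by further inductions on rank, and carries it through limit stages by interpreting names in intermediate models. The more recent general methods for keeping $\mathfrak e$ small, such as soft-linkedness [Ca] and closed ultrafilter limits [Y], also keep $\mathfrak b$ small, and so do not apply here.

*Results.* Our purpose is to give a simpler proof of the following.

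**Theorem A** (Brendle [Br, Theorem A]). *For every regular $\kappa>\omega_1$, it is consistent that*
$$\mathfrak e=\omega_1<\mathfrak b=\mathrm{add}(\mathcal M)=2^\omega=\kappa .$$

The proof has two ideas. First, we discard the predictors and keep track only of the levels at which a set of reals branches. That a set branches at almost all levels is witnessed by countably many of its members. Second, these witnesses can be chosen so that the Hechler conditions attached to them have a common extension. The whole argument is in 2.1–2.4, and it uses only the textbook facts listed in §1.

The same point of view yields Brendle's second theorem in a few lines (§3).

**Theorem B** (Brendle [Br, Theorem B]). *$\mathfrak{se}\le\mathrm{unif}(\mathcal L)$, and $\mathfrak{se}<\mathfrak b$ is consistent.*

Theorems C–E of [Br] are not treated here.

*Earlier work.* The sets we call wide are Brendle's Luzin sets of evading functions for $2^\omega$ [Br, 4.1], described in a different way. The closest relative of our preservation result is the theorem of [BD] that Hechler iterations preserve eventually narrow sequences. That theorem is proved with ranks; see [BrH] for a later version concerning $\omega$-hitting families. Our 2.2 and 2.3 could be deduced from it by coding predictors as subsets of a countable set, but we use neither the theorem nor its method.

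The observation that a convergent sequence in $\omega^\omega$ is pointwise bounded, which lies behind 2.2, is folklore. The limit step in 2.3 is the usual one for Luzin-type sets. What we have not seen elsewhere is the proof of 2.2 and the resulting route to Theorem A.

*Notation.* $\mathcal M$ and $\mathcal L$ are the meager and null ideals. Stronger conditions are smaller. For iterated forcing we refer to [Ku].

## §1. Cardinals and forcing notions

**1.1. Cardinals.** As usual, $\mathfrak b$ is the least size of a family in $\omega^\omega$ that is unbounded under eventual domination. The least number of meager sets with nonmeager union is $\mathrm{add}(\mathcal M)$, and the least number covering the reals is $\mathrm{cov}(\mathcal M)$. The least size of a non-null set is $\mathrm{unif}(\mathcal L)$. We use the theorem of Miller and Truss that $\mathrm{add}(\mathcal M)=\min\{\mathfrak b,\mathrm{cov}(\mathcal M)\}$ (see [Mi]).

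Note that $\mathfrak e\ge\omega_1$. Given $x_0,x_1,\dots\in\omega^\omega$, choose $n_0<n_1<\cdots$ so that distinct functions among $x_0,\dots,x_k$ differ below $n_k$, and put $\pi_{n_k}(x_i{\restriction}n_k)=x_i(n_k)$ for $i\le k$. This predicts every $x_i$.

**1.2. Hechler forcing.** A condition in $\mathbb D$ is a pair $(s,f)$, where $f\in\omega^\omega$ is strictly increasing and the *stem* $s$ is a finite initial segment of $f$. We put $(s,f)\le(t,g)$ if $s\supseteq t$ and $f\ge g$ everywhere. Taking a pointwise maximum shows:

$(*)$ *A nonempty family of conditions $(s,f_i)$, $i\in I$, with the same stem has a common extension, provided $\{f_i(k):i\in I\}$ is finite for each $k$.*

In particular $\mathbb D$ is ccc. The generic real eventually dominates all ground model functions, and modulo $2$ it is a Cohen real.

Let $\mathbb D_\alpha$ be the finite support iteration of $\mathbb D$ of length $\alpha$. It is ccc. We write $G_\alpha$ for the generic filter and $V_\alpha=V[G_\alpha]$. Counting names gives two standard facts:

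- if $\mathrm{cf}(\alpha)>\omega$, then any fewer than $\mathrm{cf}(\alpha)$ reals of $V_\alpha$ lie in a single $V_\beta$ with $\beta<\alpha$;
- if $\kappa^\omega=\kappa$ in $V$, then $2^\omega\le\kappa$ in $V_\kappa$.

## §2. Evasion in the Hechler model

**2.1.** For distinct $x,y\in2^\omega$, let $\Delta(x,y)$ be the least $n$ with $x(n)\ne y(n)$. For $Y\subseteq 2^\omega$, put
$$\Delta(Y)=\{\Delta(x,y):x,y\in Y,\ x\neq y\}.$$
This is the set of levels at which the tree $T(Y)=\{y{\restriction}n:y\in Y,\ n\in\omega\}$ branches, so it depends only on $T(Y)$.

Call $X\subseteq2^\omega$ *wide* if $X$ is uncountable and $\Delta(Y)$ is cofinite for every uncountable $Y\subseteq X$.

**Lemma.** *(a) Under CH there is a wide set.*

*(b) A predictor predicts only countably many members of a wide set.*

*Proof.* (a) Take a Luzin set $X$. That is, list the closed nowhere dense sets in type $\omega_1$, and pick distinct points $x_\xi$, $\xi<\omega_1$, with $x_\xi$ outside the first $\xi$ of these sets. Any uncountable $Y\subseteq X$ is somewhere dense. So $T(Y)$ contains all extensions of some $t\in 2^{<\omega}$, and $\Delta(Y)$ contains every $n\ge|t|$.

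(b) Suppose $\pi$ predicts uncountably many members of the wide set $X$. Then there are $m$ and an uncountable $Y\subseteq X$ such that $y(n)=\pi_n(y{\restriction}n)$ for all $y\in Y$ and all $n\in D_\pi\setminus m$. Two members of $Y$ which agree below such an $n$ also agree at $n$. Thus $\Delta(Y)$ misses the infinite set $D_\pi\setminus m$, a contradiction. $\square$

**2.2.** The next lemma takes the place of the rank analysis.

**Main Lemma.** *A wide set remains wide after forcing with $\mathbb D$.*

*Proof.* Let $X$ be wide. By the ccc it remains uncountable. Suppose $p$ forces that $\dot Y$ is an uncountable subset of $X$. We find $q\le p$ forcing that $\Delta(\dot Y)$ is cofinite.

Let $Z$ be the set of $x\in X$ for which some $p_x=(s_x,f_x)\le p$ forces $x\in\dot Y$, and fix such a $p_x$ for each $x\in Z$. Since $p$ forces $\dot Y\subseteq Z$, the set $Z$ is uncountable. By the pigeonhole principle there are uncountable sets
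$$Z\supseteq Z_0\supseteq Z_1\supseteq\cdots$$
such that $s_x$ is the same for all $x\in Z_0$ and, for each $n$, $f_x(n)$ is the same for all $x\in Z_n$.

Since $X$ is wide, there are $m_0<m_1<\cdots$ with $[m_n,\omega)\subseteq\Delta(Z_n)$. Choose finite sets $F_n\subseteq Z_n$ with $[m_n,m_{n+1})\subseteq\Delta(F_n)$, and let $F=\bigcup_nF_n$. Then $[m_0,\omega)\subseteq\Delta(F)$.

For each $k$, all but finitely many members of $F$ belong to $Z_k$, so $\{f_x(k):x\in F\}$ is finite. By $(*)$, the conditions $p_x$, $x\in F$, have a common extension $q$. It forces $F\subseteq\dot Y$, and hence $[m_0,\omega)\subseteq\Delta(\dot Y)$. $\square$

**2.3. Lemma.** *If $X$ is wide in $V$, then $X$ is wide in every $V_\alpha$.*

*Proof.* We use induction on $\alpha$. Successor steps follow from 2.2. Let $\alpha$ be a limit, and let $Y\in V_\alpha$ be an uncountable subset of $X$. It suffices to find $\beta<\alpha$ and an uncountable $Y'\subseteq X$ in $V_\beta$ with $\Delta(Y')\subseteq\Delta(Y)$, because $\Delta(Y')$ is then cofinite by the induction hypothesis.

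If $\mathrm{cf}(\alpha)>\omega$, then $T(Y)\in V_\beta$ for some $\beta<\alpha$. Let $Y'\in V_\beta$ be the set of those $x\in X$ which are branches of $T(Y)$. Then $Y'\supseteq Y$ and $T(Y')=T(Y)$, so $Y'$ is as required.

If $\mathrm{cf}(\alpha)=\omega$, fix in $V$ a cofinal sequence $\langle\beta_n:n\in\omega\rangle$ in $\alpha$ and a name $\dot Y$ for $Y$. Put
$$Y_n=\{x\in X:\exists p\in G_{\beta_n}\ (p\Vdash_{\mathbb D_\alpha}x\in\dot Y)\}\in V_{\beta_n}.$$
Since supports are finite, $Y=\bigcup_nY_n$. Let $Y'$ be an uncountable $Y_n$. $\square$

**2.4. Proof of Theorem A.** Let $V$ satisfy GCH, so that $\kappa^\omega=\kappa$. Take a wide set $X\in V$ by 2.1(a); it has size $\omega_1$. By 2.3 it is wide in $V_\kappa$, where by 2.1(b) no predictor predicts all its members. So $\mathfrak e=\omega_1$ in $V_\kappa$.

Any fewer than $\kappa$ functions, or codes for meager Borel sets, in $V_\kappa$ lie in some $V_\beta$ with $\beta<\kappa$. The next Hechler real dominates these functions, and modulo $2$ it avoids these meager sets. Therefore, in $V_\kappa$,
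$$\kappa\le\min\{\mathfrak b,\mathrm{cov}(\mathcal M)\}=\mathrm{add}(\mathcal M)\le\mathfrak b\le2^\omega\le\kappa.\qquad\square$$

**2.5.** We record three by-products, none of which is needed above.

(1) The proof of 2.1(b) works for predictors on any space $\prod_n b(n)$ with $2\le b(n)\le\omega$. So the set $X$ shows that the evasion numbers of all these spaces [Br, 3.1] are $\omega_1$ in $V_\kappa$.

(2) The members of $X$, read as subsets of $\omega$, form a splitting family. Otherwise there would be an infinite set $A$ and an uncountable $Y\subseteq X$ whose members all take the same constant value on $A$, and $\Delta(Y)$ would miss $A$. This recovers, without ranks, the result of [BD] that $\mathfrak s=\omega_1$ in the Hechler model.

(3) Brendle remarks at the end of [Br, 2.2] that one can also get $\mathfrak e=\lambda<\mathrm{add}(\mathcal M)=\kappa$ for any regular uncountable $\lambda<\kappa$. To see this, replace "uncountable" by "of size $\lambda$" in the definition of wide. The proofs of 2.1(b), 2.2 and 2.3 go through with the same replacement. A ccc forcing of size $<\lambda$ also preserves wideness, since every subset of $X$ of size $\lambda$ in its extension contains a ground model set of size $\lambda$.

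Add $\lambda$ Cohen reals to a model of GCH. They form a Luzin set, which is wide by the argument of 2.1(a). Now iterate for $\kappa$ steps with finite support, alternating $\mathbb D$ with ccc forcings of size $<\lambda$. Choose the latter by the usual bookkeeping, so that $\mathrm{MA}_\mu$ holds at the end for all $\mu<\lambda$. The argument of 2.3 and 2.4 gives $\mathfrak e\le\lambda$ and $\mathrm{add}(\mathcal M)=2^\omega=\kappa$. Martin's axiom gives $\mathrm{add}(\mathcal L)\ge\lambda$, and $\mathrm{add}(\mathcal L)\le\mathfrak e$ by [Bl, Theorem 12].

## §3. The Specker phenomenon

**3.1.** For $x\in2^\omega$ and $k\in\omega$, let $x^{(k)}\in\mathbb Z^\omega$ have $i$-th coordinate $2^{i-k}x(i)$ for $i\ge k$, and $0$ for $i<k$. Then
$$x^{(0)}=\sum_{i<k}2^ix(i)\,e_i+2^kx^{(k)}.\tag{$**$}$$
For infinite $X\subseteq2^\omega$, let $G_X$ be the group generated by the unit vectors and all $x^{(k)}$ with $x\in X$ and $k\in\omega$. It has size $|X|$.

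**Lemma.** *If $G_X$ does not exhibit the Specker phenomenon, then $X$ is a countable union of sets $Y$ for which $\Delta(Y)$ is coinfinite.*

*Proof.* Let $h:G_X\to\mathbb Z$ be a homomorphism with $h(e_n)\ne0$ for infinitely many $n$. Put $c_n=2^nh(e_n)$, and let $\nu_n$ be the exponent of $2$ in $c_n$, with $\nu_n=\infty$ if $c_n=0$. Then $\nu_n\ge n$, and $\nu_n$ is finite infinitely often. Hence
$$D=\{n:\nu_n<\nu_i\text{ for all }i>n\}$$
is infinite: for each $m$ it contains the last index at which $\min_{i\ge m}\nu_i$ is attained.

Suppose $x,y\in X$ and $\Delta(x,y)=n\in D$. Applying $h$ to $(**)$ with $k=\nu_n+1>n$ gives
$$h(x^{(0)})-h(y^{(0)})\equiv\sum_{n\le i<k}\bigl(x(i)-y(i)\bigr)c_i\equiv\pm c_n\not\equiv0\pmod{2^k}.$$
So each of the sets $Y_z=\{x\in X:h(x^{(0)})=z\}$, $z\in\mathbb Z$, satisfies $\Delta(Y_z)\cap D=\emptyset$. $\square$

Divisibility arguments of this kind go back to Specker [S], and the choice of $D$ is modelled on the set $W^*$ in [BrSh, 2.1]. In that paper Brendle and Shelah obtain, by a longer argument, the exact value $\mathfrak{se}=\min\{\mathfrak e,\mathfrak b\}$.

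**3.2. Proof of Theorem B.** If $\Delta(Y)$ misses an infinite set $D$, then $T(Y)$ has at most $2^{n-|D\cap n|}$ nodes of length $n$, so $Y$ is null. By 3.1, $G_X$ therefore exhibits the Specker phenomenon for every non-null $X$. This gives $\mathfrak{se}\le\mathrm{unif}(\mathcal L)$.

By 3.1 again, $G_X$ exhibits the Specker phenomenon for every wide $X$, because any countable partition of $X$ has an uncountable piece. So $\mathfrak{se}\le\omega_1<\mathfrak b$ in the model of 2.4. $\square$

## §4. A question

The proof of 2.2 depends on our having an uncountable supply of conditions to thin out. Other applications of rank, such as those in [BrJS], analyse a single name.

*Which of these applications can be obtained from $(*)$ and the pigeonhole principle alone?*
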